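# Full measures for countably many observables: a short proof by minimising the pressure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main existence theorem of Holanda [Ho, Theorem 2]. We minimise the pressure over the parameter cube and intersect a decreasing sequence of compact sets of measures. Apart from textbook ergodic theory, the proof needs only one elementary covering estimate, which is proved here. It also identifies the optimal parameter and works under weaker hypotheses.

The proof is complete in Section 2. Sections 3 and 4 are supplements that give short proofs of the paper's conditional variational principle and its two main examples.

## 1. The theorem

### Notation

Let $T$ be a continuous map of a compact metric space $X$, and let $\mathcal M$ be the weak\* compact set of invariant probability measures. Write $h(\mu)$ for metric entropy, $G_\mu$ for the set of $\mu$-generic points, $\mu(g)=\int g\,d\mu$, and $S_ng=\sum_{k<n}g\circ T^k$.

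The pressure of $g\in C(X)$ is
$$P(g)=\sup_{\varepsilon>0}\ \limsup_{n\to\infty}\frac1n\log\ \sup_E\sum_{x\in E}e^{S_ng(x)},$$
where $E$ ranges over $(n,\varepsilon)$-separated sets. For $Z\subset X$, let $M(Z,s,N,\varepsilon)$ be the infimum of $\sum_ie^{-sn_i}$ over countable covers of $Z$ by Bowen balls $B_{n_i}(x_i,\varepsilon)$ with all $n_i\ge N$. The Bowen entropy of $Z$ is
$$h_{\rm top}(Z)=\sup_{\varepsilon>0}\ \inf\Big\{s\ge0:\lim_{N\to\infty}M(Z,s,N,\varepsilon)=0\Big\}.$$

We use Birkhoff's theorem and the following textbook facts [W].

- The variational principle states that $P(g)=\sup_{\mu\in\mathcal M}(h(\mu)+\mu(g))$. Maximisers are called *equilibrium states*. If $P(0)<\infty$, then $P$ is finite and 1-Lipschitz.
- The function $h$ is affine, and the extreme points of $\mathcal M$ are the ergodic measures. Hence a unique equilibrium state is ergodic.

Fix $\Phi=(\phi_1,\phi_2,\dots)$ with $\phi_j\in C(X)$, and fix $\alpha\in\mathbb R^{\mathbb N}$. Put $f_j=\phi_j-\alpha_j$ and
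$$C_\alpha=\{x:\tfrac1nS_nf_j(x)\to0\text{ for all }j\},$$
$$\mathcal M_N(\alpha)=\{\mu\in\mathcal M:\mu(f_j)=0\text{ for }j\le N\},\qquad \mathcal M(\alpha)=\bigcap_N\mathcal M_N(\alpha).$$
A *full measure* for $\alpha$ is a measure $\nu\in\mathcal M(\alpha)$ with $\nu(C_\alpha)=1$ and $h(\nu)=h_{\rm top}(C_\alpha)$.

In [Ho], a system is *permissible* if it satisfies the following three conditions.

- **(U)** $P(0)<\infty$, and $h$ is upper semicontinuous.
- **(S)** $h_{\rm top}(G_\mu)=h(\mu)$ for every $\mu\in\mathcal M$ (saturation).
- **(D)** The potentials with a unique equilibrium state are dense in $C(X)$.

### Statement

For $R>0$, let $Q=[-R,R]^{\mathbb N}$, which is compact in the product topology. For $\gamma\in Q$ write $\psi_\gamma=\sum_j\gamma_jf_j$.

**Theorem A.** *Assume (U), (S) and the following.*

- **(A1)** *For each $N$ there is $q^N\in Q$, vanishing beyond coordinate $N$, such that $\psi_{q^N}$ has an equilibrium state $\nu_N\in\mathcal M_N(\alpha)$.*
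- **(A2)** *$\sup_{\gamma\in Q}\big\|\sum_{j>N}\gamma_jf_j\big\|_\infty\to0$ as $N\to\infty$.*
- **(A3)** *Each $\psi_\gamma$ with $\gamma\in Q$ has a unique equilibrium state.*

*Then $\alpha$ has exactly one full measure $\nu$, this measure is ergodic, and*
$$h_{\rm top}(C_\alpha)=\min_{\gamma\in Q}P(\psi_\gamma).$$
*For every minimiser $q$, the measure $\nu$ is the equilibrium state of $\psi_q$.*

Adding a constant to a potential does not change its equilibrium states. So the hypothesis $\alpha\in\mathcal W(R)$ of [Ho] is (A1), with $\nu_N$ required to be the unique equilibrium state. Theorem A therefore contains [Ho, Theorem 2].

### Previous results

For finitely many observables, ergodic full measures were obtained by Barreira and Saussol [BS] and by Barreira, Saussol and Schmeling [BSS]. They differentiate the pressure at a minimum. Climenhaga [Cl] extended this approach. Conditional variational principles that allow infinitely many observables, but do not produce full measures, are due to Takens–Verbitskiy, Olsen, Pfister–Sullivan [PS] and Fan–Liao–Peyrière [FLP].

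The only proof of the countable theorem that I know is Holanda's. It has five steps:

1. Identify each $\nu_N$ as a full measure for a finite-dimensional level set.
2. Extract a uniformly convergent subsequence of the potentials $\psi_{q^N}$.
3. Apply the stability theorem for equilibrium states [K, Theorem 4.2.11] to obtain convergence of the measures.
4. Prove convergence of their entropies.
5. Identify the limit with $h_{\rm top}(C_\alpha)$, using the conditional variational principle of [PS] and a finite-dimensional approximation lemma.

### What is new

We choose the potential and the measure independently, and link them only through the number $\min_QP(\psi_\gamma)$. No convergence of the $q^N$, the $\nu_N$ or their entropies has to be proved. The proof uses no stability theorem, no differentiability of pressure, no finite-dimensional multifractal theorem and no conditional variational principle.

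It also gives more than [Ho, Theorem 2]. The optimal parameters are exactly the minimisers of the pressure, (D) is not needed, (A3) is needed at only one parameter, and (S) can be deleted.

The idea of minimising pressure comes from [BS, BSS]. Lemma 1 is a standard type of estimate going back to Bowen [B1]. Deducing uniqueness of the full measure from (A3) is as in [Ho].

## 2. Proof of Theorem A

**Lemma 1.** *Let $g\in C(X)$ with $0\le P(g)<\infty$. If $\limsup_n\frac1nS_ng\ge0$ at every point of $Z$, then $h_{\rm top}(Z)\le P(g)$.*

*Proof.* Fix $\varepsilon,\eta>0$. Let $E_n$ be a maximal $(n,\varepsilon)$-separated subset of $\{S_ng\ge-n\eta\}$. For large $n$, the definition of pressure gives
$$\#E_n\le e^{n\eta}\sum_{x\in E_n}e^{S_ng(x)}\le e^{n(P(g)+2\eta)}.$$
Each point of $Z$ lies in $\{S_ng\ge-n\eta\}$ for infinitely many $n$. So for every $N$, the balls $B_n(x,2\varepsilon)$ with $n\ge N$ and $x\in E_n$ cover $Z$. For large $N$, therefore,
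$$M(Z,P(g)+3\eta,N,2\varepsilon)\le\sum_{n\ge N}e^{-n\eta}\longrightarrow0.$$
Since $\varepsilon$ and $\eta$ are arbitrary, the lemma follows. ∎

Let $V\subset C(X)$ be the closed linear span of the $f_j$. Every $g\in V$ satisfies
$$\mu(g)=0\ \text{ for }\mu\in\mathcal M(\alpha),\qquad \tfrac1nS_ng\to0\ \text{ on }C_\alpha,\tag{1}$$
because both properties pass to linear combinations and uniform limits. If $\mathcal M(\alpha)\neq\emptyset$, the first property and the variational principle give $P(g)\ge0$. Lemma 1 then gives
$$h_{\rm top}(C_\alpha)\le P(g)\qquad(g\in V).\tag{2}$$

**Proof of Theorem A.** By (A2), the map $Q\ni\gamma\mapsto\psi_\gamma\in V$ is a uniform limit of continuous maps. Hence $P(\psi_\gamma)$ attains its minimum $p$ on $Q$. Let $q$ be any minimiser.

The sets
$$K_N=\{\mu\in\mathcal M_N(\alpha):h(\mu)\ge p\}$$
decrease with $N$ and are compact by (U). They are nonempty, because $\nu_N(\psi_{q^N})=0$ gives $h(\nu_N)=P(\psi_{q^N})\ge p$. Thus
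$$K=\bigcap_NK_N=\{\mu\in\mathcal M(\alpha):h(\mu)\ge p\}\ne\emptyset.$$

By (1), every $\mu\in K$ satisfies $h(\mu)+\mu(\psi_q)\ge p=P(\psi_q)$. So by (A3), $K=\{\nu\}$, where $\nu$ is the unique equilibrium state of $\psi_q$. In particular $\nu$ is ergodic, and Birkhoff's theorem gives $\nu(C_\alpha)=1$.

Since $G_\nu\subset C_\alpha$, hypothesis (S) and inequality (2) give
$$p\le h(\nu)=h_{\rm top}(G_\nu)\le h_{\rm top}(C_\alpha)\le P(\psi_q)=p.$$
Thus $\nu$ is a full measure and $h_{\rm top}(C_\alpha)=p$. Every full measure therefore lies in $K=\{\nu\}$. ∎

**Remark.** The proof used (A3) only at $q$, and (S) only for the ergodic measure $\nu$. Bowen [B1] proved that $h_{\rm top}(G_\nu)=h(\nu)$ for every ergodic measure of every continuous map of a compact metric space. Quoting this result removes (S), so **Theorem A holds for every system satisfying (U)**. The theorem as stated in [Ho] does not need this citation.

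## 3. Supplement: the conditional variational principle

Theorem 1 of [Ho] was not used above. It follows from Lemma 1 and one more elementary lemma. Put
$$V_N=\operatorname{span}\{f_1,\dots,f_N\},\qquad \kappa(a,b)=\sum_j2^{-j}\min\{1,|a_j-b_j|\},$$
$$C_\alpha^\delta=\{x:\limsup_n\kappa(\tfrac1nS_n\Phi(x),\alpha)\le\delta\}.$$
A vector $\alpha$ with $\mathcal M(\alpha)\ne\emptyset$ is *pseudo-interior* if, for every $N$, the point $(\alpha_j)_{j\le N}$ is interior to $\{(\mu(\phi_j))_{j\le N}:\mu\in\mathcal M\}$. Part (2) of [Ho, Theorem 1] assumes this, but we do not need to.

**Theorem B.** *Assume (U), (S) and $\mathcal M(\alpha)\ne\emptyset$. Then*
$$h_{\rm top}(C_\alpha)=\max_{\mathcal M(\alpha)}h=\lim_N\max_{\mathcal M_N(\alpha)}h=\lim_N\inf_{V_N}P=\lim_{\delta\to0}h_{\rm top}(C_\alpha^\delta).$$
*Suppose also that every potential in some dense linear subspace $\mathcal U\subset C(X)$ has a unique equilibrium state. Then for each $\delta>0$ there is an ergodic $m\in\mathcal M$ with*
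$$\kappa(m(\Phi),\alpha)<\delta,\qquad m(C_\alpha^\delta)=1,\qquad|h(m)-h_{\rm top}(C_\alpha)|<\delta.$$

For the last assertion, [Ho] writes "dense set". Its examples all have a dense subspace, and the remark below shows that a dense set is not enough.

The next lemma is the classical quadratic penalty method. A similar linearisation appears in [BKL]. Ergodic approximation under the subspace hypothesis is known; see [Co].

**Lemma 2.** *Assume (U). Let $\mu\in\mathcal M$ and $u_1,u_2,\ldots\in C(X)$. There are $g_k\in\operatorname{span}\{u_1,\dots,u_k\}$ with equilibrium states $m_k$ such that $m_k(u_j)\to\mu(u_j)$ for each $j$, and*
$$h(\mu)\le P(g_k)-\mu(g_k)\le h(m_k).$$

*Proof.* Let $m_k$ maximise on $\mathcal M$ the upper semicontinuous function
$$J(m)=h(m)-k\sum_{j\le k}\big(m(u_j)-\mu(u_j)\big)^2.$$
Put $b_j=m_k(u_j)-\mu(u_j)$ and $g_k=-2k\sum_{j\le k}b_ju_j$. From $J(m_k)\ge J(\mu)\ge0$ we get $\sum_{j\le k}b_j^2\le P(0)/k$, which proves the convergence.

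Since $h$ is affine, every $m\in\mathcal M$ satisfies
$$0\ge\frac d{dt}\Big|_{t=0^+}J\big((1-t)m_k+tm\big)=h(m)+m(g_k)-h(m_k)-m_k(g_k).$$
So $m_k$ is an equilibrium state of $g_k$, and
$$h(\mu)\le P(g_k)-\mu(g_k)=h(m_k)-2k\sum_{j\le k}b_j^2\le h(m_k).\qquad∎$$

**Proof of Theorem B.** Let $p=\lim_N\inf_{V_N}P$, a monotone limit. By (S) and (2),
$$\sup_{\mathcal M(\alpha)}h\le h_{\rm top}(C_\alpha)\le p.$$
Apply Lemma 2 with $u_j=f_j$ and any $\mu\in\mathcal M(\alpha)$. Then $h(m_k)\ge P(g_k)\ge p$. A limit point $\nu$ of $(m_k)$ lies in $\mathcal M(\alpha)$ and has $h(\nu)\ge p$ by (U). Hence
$$h(\nu)=\max_{\mathcal M(\alpha)}h=h_{\rm top}(C_\alpha)=p.$$
The same result for the sequence $(f_1,\dots,f_N,0,0,\dots)$ gives $\max_{\mathcal M_N(\alpha)}h=\inf_{V_N}P$.

Next let $g=\sum_{j\le N}q_jf_j$ and $\delta<2^{-N}$. On $C^\delta_\alpha$ we have $\limsup_n|\frac1nS_nf_j|\le2^j\delta$ for $j\le N$. Lemma 1, applied to $g+\delta\sum_{j\le N}2^j|q_j|$, gives
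$$p=h_{\rm top}(C_\alpha)\le h_{\rm top}(C^\delta_\alpha)\le P(g)+\delta\sum_{j\le N}2^j|q_j|.$$
Let $\delta\to0$ and then take the infimum over $g$. This proves the last equality.

Finally, apply Lemma 2 with $\mu=\nu$ and a sequence $(u_j)$ in $\mathcal U$ that is dense in $C(X)$. The resulting $m_k$ are unique equilibrium states, hence ergodic. They converge to $\nu$ and satisfy $h(m_k)\ge h(\nu)$, so $h(m_k)\to h(\nu)$ by (U). For large $k$, the measure $m_k$ satisfies both required inequalities, and Birkhoff's theorem gives $m_k(C_\alpha^\delta)=1$. ∎

**Remark.** The identity map of $[0,1]$ satisfies (U), (S) and (D). Indeed, all entropies vanish, including that of the empty set, and functions with a unique maximum point are dense. Take $\phi_j(x)=x^j$ and $\alpha_j=1/(j+1)$. This vector is pseudo-interior, because the Lebesgue integral of a nonconstant polynomial is less than its maximum. The ergodic measures are the point masses, and their vectors $(x^j)_j$ form a compact set that misses $\alpha$. So the last assertion of Theorem B fails with (D) in place of the subspace hypothesis. This does not affect Theorem A.

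## 4. Supplement: the two examples

Let $T$ be the shift on $\{0,1\}^{\mathbb N}$ and let $\mathcal W=\bigcup_R\mathcal W(R)$. As in [Ho], we use these known facts: the shift satisfies (U) [W] and (S) [PS, FLP], and Lipschitz potentials have unique equilibrium states [B2]. Let $\lambda$ be the $(\frac12,\frac12)$ Bernoulli measure, the unique measure of maximal entropy $\log 2$.

**Theorem C** ([Ho, Theorem 6]). *For each $\varepsilon>0$ there are locally constant $\phi_j$ with $\sum_j(\|\phi_j\|_\infty+\operatorname{Lip}\phi_j)<\infty$ and a pseudo-interior $\alpha\notin\mathcal W$ such that $h_{\rm top}(C_\alpha)>\log2-\varepsilon$, while $\mu(C_\alpha)=0$ for all $\mu\in\mathcal M$.*

*Proof.* Take a dense sequence $(\mu_k)_{k\ge1}$ in $\mathcal M$ and $t\in(0,1)$ with $t\log2<\varepsilon$. The measure
$$\eta=(1-t)\lambda+t\sum_k2^{-k}\mu_k$$
is not extreme, hence not ergodic, and $h(\eta)>\log2-\varepsilon$.

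Regard the functions $\mathbf 1_{[w]}-\eta([w])$, for finite words $w$, as functions on $\mathcal M$ by integration. Choose among them a basis $\phi_1,\phi_2,\dots$ of their span. This basis separates the points of the infinite-dimensional convex set $\mathcal M$, so it is infinite. Rescale so that $\|\phi_j\|_\infty+\operatorname{Lip}\phi_j\le2^{-j}$, and take $\alpha=0$. Then $\mathcal M(\alpha)=\{\eta\}$, and $h_{\rm top}(C_\alpha)\ge h(\eta)$ by (S).

An ergodic measure giving positive mass to $C_\alpha$ would lie in $\mathcal M(\alpha)$ by Birkhoff's theorem, which is impossible. By ergodic decomposition, $C_\alpha$ is null for every invariant measure. Since (A2) and (A3) hold for every $R$, Theorem A shows that $\alpha\notin\mathcal W$.

If $\alpha$ were not pseudo-interior, a supporting hyperplane would give a nontrivial finite combination $f$ of the $\phi_j$ with $\mu(f)\ge0$ for all $\mu\in\mathcal M$. Since $\eta(f)=0$, every $\mu_k(f)$ would vanish. By density, $\mu(f)=0$ on all of $\mathcal M$, contradicting linear independence. ∎

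This choice of $\eta$ and $\phi_j$ replaces the coboundary dimension counts and the Mañé lemma used in [Ho].

**Theorem D** ([Ho, Theorem 7]). *Let $A_j=[0^{j-1}1]$, $\phi_j=\mathbf 1_{A_j}$ and $\alpha_j=c\,4^{-2^j}$, with $c$ chosen so that $\sum_j\alpha_j=1$. Then $\alpha$ is pseudo-interior and $\alpha\notin\mathcal W$. It has a unique full measure, which is ergodic, and $0<h_{\rm top}(C_\alpha)<\log2$.*

*Proof.* **The full measure.** We keep the conditional entropy bound of [Ho], but need no inducing. Let $a$ be a strictly decreasing probability vector of finite entropy, and put $d_k(a)=a_k-a_{k+1}$.

For $\mu\in\mathcal M(a)$, the $A_j$ form a generating partition modulo $\mu$. Define $Y_n(x)=j$ when $T^nx\in A_j$. The pair $(Y_0,Y_1)$ equals $(k+1,k)$ with probability $a_{k+1}$, and $(1,k)$ with probability $d_k(a)$. Since $h(\mu)$ is the decreasing limit of $H(Y_n\mid Y_0,\dots,Y_{n-1})$,
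$$h(\mu)\le H(Y_1\mid Y_0)=-\sum_kd_k(a)\log\frac{d_k(a)}{a_1}=:F(a),$$
with equality exactly when $(Y_n)$ is Markov.

The stationary Markov chain with this pair distribution is irreducible, hence ergodic. It counts down to $1$, so it can be recovered from the sequence $x_n=\mathbf 1_{\{Y_n=1\}}$. The law of $x$ is thus an ergodic measure $\nu_a\in\mathcal M(a)$, and it is the only measure there with entropy $F(a)$. By Theorem B and Birkhoff's theorem, $\nu_a$ is the unique full measure for $a$. The formula gives $F(\alpha)>0$, and $F(\alpha)<\log2$ because $\nu_\alpha\ne\lambda$.

**Pseudo-interior.** The fixed point $0^\infty$ has $\Phi$-average $0$. The periodic orbit of $(10^{\ell-1})^\infty$ has $\Phi$-average $v_\ell=\ell^{-1}(1,\dots,1,0,\dots)$, with $\ell$ ones. In the first $N$ coordinates, $0,v_1,\dots,v_N$ span a simplex with interior
$$\{a_1>\dots>a_N>0,\ a_1+\dots+a_N<1\},$$
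and this set contains $(\alpha_1,\dots,\alpha_N)$.

**Not in $\mathcal W$.** Suppose (A1) holds for some $R$. The variational principle for $\psi_{q^N}$ gives
$$F(a)=h(\nu_a)\le h(\nu_N)+R\|a-\alpha\|_1\le\max_{\mathcal M_N(\alpha)}h+R\|a-\alpha\|_1.$$
By Theorem B, $F(a)\le F(\alpha)+R\|a-\alpha\|_1$.

Take $a=(1-t)\alpha+tv_\ell$ with $0<t<1$, so that $\|a-\alpha\|_1\le2t$. This multiplies every $d_k$ by $1-t$ and adds $t/\ell$ to $d_\ell$. Differentiating at $t=0^+$ gives
$$\frac1\ell\log\frac{\alpha_1}{d_\ell(\alpha)}-F(\alpha)\le2R\qquad\text{for all }\ell.$$
Since $d_\ell(\alpha)\le\alpha_\ell$, the first term is at least $\ell^{-1}(2^\ell-2)\log4$, which is unbounded. This is a contradiction. ∎

## References

References other than [Ho] are quoted from memory or from [Ho].

- [BS] L. Barreira, B. Saussol, *Variational principles and mixed multifractal spectra*, Trans. Amer. Math. Soc. 353 (2001).
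- [BSS] L. Barreira, B. Saussol, J. Schmeling, *Higher-dimensional multifractal analysis*, J. Math. Pures Appl. 81 (2002).
- [B1] R. Bowen, *Topological entropy for noncompact sets*, Trans. Amer. Math. Soc. 184 (1973).
- [B2] R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470 (1975).
- [BKL] J. Buzzi, B. Kloeckner, R. Leplaideur, *Nonlinear thermodynamical formalism*, Ann. H. Lebesgue 6 (2023).
- [Cl] V. Climenhaga, *Topological pressure of simultaneous level sets*, Nonlinearity 26 (2013).
- [Co] H. Comman, *Criteria for the density of the graph of the entropy map restricted to ergodic states*, Ergodic Theory Dynam. Systems 37 (2017).
- [FLP] A. Fan, L. Liao, J. Peyrière, *Generic points in systems of specification and Banach valued Birkhoff ergodic average*, Discrete Contin. Dyn. Syst. 21 (2008).
- [Ho] C. E. Holanda, *Ergodic full measures and entropy spectrum for countable observables on compact spaces*, arXiv, November 2026.
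- [K] G. Keller, *Equilibrium States in Ergodic Theory*, Cambridge University Press (1998).
- [PS] C.-E. Pfister, W. G. Sullivan, *On the topological entropy of saturated sets*, Ergodic Theory Dynam. Systems 27 (2007).
- [W] P. Walters, *An Introduction to Ergodic Theory*, Springer (1982).
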